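# The square-root bound on operator entanglement for all Yang–Baxter gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a brickwork circuit built from any unitary solution of the braid equation, the von Neumann entanglement of a local operator is $O(\sqrt t)$ across every cut. A recent example of Pozsgay shows that this order is optimal. For every dual-unitary solution we prove a polynomial bound on the exact operator Schmidt rank. Neither result assumes involutivity or uses a classification of solutions.

## 1. The problem and the results

Let $V=\mathbb C^n$, $n\ge2$. A *Yang–Baxter gate* is a unitary $R$ on $V\otimes V$ with
$$R_{12}R_{23}R_{12}=R_{23}R_{12}R_{23}.$$
It is *dual-unitary* if the map $x\mapsto \operatorname{tr}_1[R(x\otimes1)]$ on $\operatorname{End}V$ also preserves the Hilbert–Schmidt norm.

Let $U_t$ be the circuit of $t$ layers that applies $R$ alternately to all even and all odd bonds of an infinite chain, starting with either. For a local operator $O\ne0$ put $O(t)=U_tOU_t^*$. The opposite time convention amounts to replacing $R$ by $R^*$.

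Given a cut of the chain, let $q_1\ge q_2\ge\cdots$ be the squared operator Schmidt coefficients of $O(t)$, normalized to have sum $1$. Put
$$S=-\sum_i q_i\log q_i,\qquad \chi_\varepsilon=\min\Big\{\chi:\sum_{i>\chi}q_i\le\varepsilon\Big\}.$$
Thus $\chi_0$ is the Schmidt rank, and $\chi_\varepsilon$ is the least rank of an approximation with relative squared Hilbert–Schmidt error at most $\varepsilon$.

### Previous results

The entropy $S$ was long expected to grow linearly in chaotic systems and at most logarithmically in integrable ones; see [ADM]. For Yang–Baxter gates, the best results I know are due to Pozsgay.

- In [P1] he proved bounded rank for qubit gates and for non-degenerate set-theoretic solutions. He proved polynomial rank for phase dressings of the latter, and for gates that are both involutive and dual-unitary. He also gave an example with exponential rank, and left entanglement growth for general Yang–Baxter gates open.
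- In [P2] he disproved the logarithmic expectation. For an involutive permutation gate with $n=4$ he showed that $S=\Theta(\sqrt t)$ and $\chi_\varepsilon\ge\exp(c_\varepsilon\sqrt t)$ for large $t$. He asked whether the square-root law is the largest possible entropy growth for an integrable model.

For a general Yang–Baxter gate, even an involutive one, I know of no earlier upper bound better than the light-cone bound $O(t)$.

### New results

**Theorem A.** For each $n$ there is a constant $C$ with the following property. For every Yang–Baxter gate on $\mathbb C^n\otimes\mathbb C^n$, every $O\neq0$ supported on $w$ consecutive sites, every $t\ge1$ and every cut,
$$S(O(t))\le C\,(w+\sqrt t).$$
Moreover, for $0<\varepsilon<1$,
$$\log\chi_\varepsilon(O(t))\le C\Big(w+\sqrt t\,\min\big\{\varepsilon^{-1},\sqrt{\log(2t/\varepsilon)}\big\}\Big).$$

Together with [P2], this settles the worst case for Yang–Baxter gates. Both $S$ and, at fixed accuracy, $\log\chi_\varepsilon$ can grow like $\sqrt t$, and neither can grow faster.

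**Theorem B.** If the gate is also dual-unitary, then across every cut
$$\chi_0(O(t))\le n^{2w}\binom{t+n^2-1}{n^2-1}.$$
In particular, all Rényi operator entropies are $O(\log t)$.

This removes the involutivity hypothesis from the dual-unitary theorem of [P1].

**Corollary C.** Let $\check r$ be an involutive Yang–Baxter gate, with Baxterization $\check R(u)=(1+iu\check r)/(1+iu)$. Let each strand of the brickwork carry an independent uniform rapidity from a fixed finite set $\Theta\subset\mathbb R$. Apply $\check R(u-v)$ where strands with rapidities $u,v$ cross. Then $\mathbb E\,S(O(t))=O(\sqrt t)$.

These results do not cover general homogeneous circuits at finite spectral parameter, or Hamiltonians such as XXZ. I do not answer the question of [P2] for those models.

### Method

Doikou and Smoktunowicz [DS, §4.2] express the commuting quantities of a chain built from a constant solution through the braid generators alone. This treats all representations at once and turns operators commuting with the generators into symmetries. We treat operator spreading similarly, and their shift identity [DS, Lemma 4.2] resembles the relation defining our algebras $A_k$.

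As in [P1], the circuit reduces to the crossing of two blocks of strands. In the example of [P2], one counts two kinds of letters and cancels a common word from the two blocks. A general gate has no letters to count. We replace them by the simple summands of $A_k$, which perform a random walk in a tensor category. A positivity inequality shows that two independent copies of this walk stay within distance $O(\sqrt k)$. We then show that, on summands at distance $s$, only $s$ strands from each block need to cross.

Throughout, $C,c>0$ denote constants depending only on $n$.

## 2. Operators that slide through crossings

Let $M_k=\operatorname{End}(V^{\otimes k})$, included in $M_{k+1}$ by $x\mapsto x\otimes1$. Let $\tau$ be the normalized trace, $\|x\|_2^2=\tau(x^*x)$, and let $M$ be the tracial von Neumann completion of $\bigcup_k M_k$. Write $E_k$ for the trace-preserving expectation onto $M_k$.

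Let $\varphi(x)=1\otimes x$, and let $\Phi$ be the normalized partial trace over the first site. Then
$$\Phi(\varphi(a)x\varphi(b))=a\Phi(x)b,\qquad \tau\circ\Phi=\tau .$$
Put $\sigma_i=\varphi^{i-1}(R)$ and $u_k^\pm=\sigma_1^{\pm1}\cdots\sigma_k^{\pm1}$. Define
$$A_k=\{a\in M_k:\ u_k^\pm a\,(u_k^\pm)^*=\varphi(a)\text{ for both signs}\}.$$
These are unital $*$-algebras, with $A_k\subset A_{k+1}$ and $\varphi(A_k)\subset A_{k+1}$. The braid relation gives $\sigma_1,\dots,\sigma_{k-1}\in A_k$.

Let $c_{k,l}\in A_{k+l}$ be the positive braid carrying the first $k$ strands across the next $l$. Since $c_{k,1}=u_k^+$ and $c_{1,l}=(u_l^-)^*$, iteration gives
$$c_{k,l}(a\otimes b)=(b\otimes a)c_{k,l}\qquad(a\in A_k,\ b\in A_l).\tag{1}$$

Let $N\subset M$ be the von Neumann algebra generated by the $A_k$. The next lemma adapts results on braid subfactors from [GK, CL].

**Lemma 1.**

1. $N\cap M_k=A_k=\varphi^k(N)'\cap N$. In particular, $N$ is a factor.
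2. $\Phi(A_{k+1})\subset A_k$, and hence $\Phi(N)\subset N$.
3. $\Phi(\sigma_1\varphi(x)\sigma_1^*)=\varphi(\Phi(x))$ for $x\in N$.

*Proof.* On $M_k$, the map $\operatorname{Ad}u_j^\pm$ does not depend on $j\ge k$. So these maps converge pointwise in $\|\cdot\|_2$ to trace-preserving endomorphisms $\eta_\pm$ of $M$. Both agree with $\varphi$ on $N$.

(1) This last fact gives $N\cap M_k=A_k$, and clearly $A_k$ commutes with $\varphi^k(N)$. Conversely, suppose $a\in N$ commutes with $\varphi^k(N)$. Then $a$ commutes with $\sigma_j$ for all $j>k$, so
$$\varphi(a)=\eta_+(a)=u_k^+a(u_k^+)^*.$$
Applying $E_j$ for $j>k$ gives $\|E_{j-1}a\|_2=\|E_ja\|_2$. Hence $E_ja=E_ka$ for all $j\geq k$, and $a\in M_k$.

(2) Let $a\in A_{k+1}$ and fix a sign. Let $b\in N$ be a weak limit point of $(u_j^\pm)^*au_j^\pm$. Then $\tau(yb)=\tau(\eta_\pm(y)a)$ for all $y\in M$.

Taking $y\in N$ shows that $b=E_N\Phi(a)$, where $E_N$ is the trace-preserving expectation onto $N$. Taking $y\in M_k$ shows that $E_kb=E_k((u_k^\pm)^*au_k^\pm)$. Therefore
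$$\|E_k((u_k^\pm)^*au_k^\pm)\|_2\le\|E_N\Phi(a)\|_2\le\|\Phi(a)\|_2.\tag{2}$$

Reflecting $k+1$ sites replaces $R$ by the reflected gate $\tilde R$ and $u_k^\pm$ by $(\tilde u_k^\mp)^*$. It also exchanges the partial traces over the first and last sites. The defining equations show that reflection carries each $A_j$ onto the corresponding algebra for $\tilde R$.

Apply (2) for $\tilde R$, with the minus sign, to the reflection of $(u_k^+)^*au_k^+$. This gives $\|\Phi(a)\|_2\le\|E_k((u_k^+)^*au_k^+)\|_2$. So equality holds in (2) with the plus sign, and $\Phi(a)\in N\cap M_k=A_k$.

(3) For $x\in A_{k+1}$, the factorization $u_{k+1}^-=\sigma_1^{-1}\varphi(u_k^-)$ gives
$$\sigma_1\varphi(x)\sigma_1^*=\varphi(u_k^-)\,x\,\varphi(u_k^-)^*.$$
Applying $\Phi$ yields $u_k^-\Phi(x)(u_k^-)^*$, which equals $\varphi(\Phi(x))$ by part 2. The identity extends to $N$ by normality. ∎

## 3. Duals and a random walk

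Let $\mathcal N=N\,\bar\otimes\,B(\ell^2)$ and $\rho=\varphi\otimes\mathrm{id}$, and write $\Phi$ also for $\Phi\otimes\mathrm{id}$. The map $\rho\Phi$ is the average of conjugations by the $n^2$ Weyl unitaries on the first site, one of which is the identity. Hence
$$\rho\Phi(x)\ge n^{-2}x\qquad(x\ge0).\tag{3}$$
So $\rho(\mathcal N)\subset\mathcal N$ has finite index [PP].

We use the following standard facts about a properly infinite factor [L, LR].

**(F1)** Its finite-index endomorphisms form a semisimple C\*-tensor category with simple unit $\mathbf 1$. The product $XY$ is composition, and
$$\operatorname{Hom}(X,Y)=\{a\in\mathcal N:aX(x)=Y(x)a\text{ for all }x\}.$$
If $a$ has source $X$, then $a\times b=aX(b)$. We write $X\prec Y$ if $X$ is isomorphic to a summand of $Y$.

**(F2)** Each $X$ has a dual $\bar X$ and standard solutions $r_X:\mathbf1\to\bar XX$, $\bar r_X:\mathbf 1\to X\bar X$ of the equations $r_X^*\bar X(\bar r_X)=1=\bar r_X^*X(r_X)$. They define a faithful trace
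$$\operatorname{Tr}(a)=r_X^*(1\times a)r_X=\bar r_X^*(a\times1)\bar r_X\qquad(a\in\operatorname{End}X),$$
together with compatible left and right partial traces. The dimension $d(X)=\operatorname{Tr}(1_X)\ge1$ is additive, multiplicative and invariant under duals. Composing with $r$ and $\bar r$ gives the Frobenius isomorphisms. In particular, the *mate*
$$\hat T=(r_{X_3}^*\times1\times1)(1\times T\times1)(1\times1\times\bar r_{X_2})$$
defines a linear bijection $\operatorname{Hom}(X_1X_2,X_3X_4)\to\operatorname{Hom}(\bar X_3X_1,X_4\bar X_2)$.

**(F3)** Put $r=r_\rho$, $\bar r=\bar r_\rho$ and $\Phi_0(x)=r^*\bar\rho(x)r$. Every faithful normal left inverse of $\rho$ has the form $\Phi_0(g\,\cdot)=\Phi_0(g^{1/2}\cdot g^{1/2})$ for a positive invertible $g\in\operatorname{End}\rho$.

By Lemma 1, $\operatorname{End}(\rho^k)=A_k$, and on these algebras $\times$ is the ordinary tensor product of matrices. Choose $g\in A_1$ with $\Phi=\Phi_0(g\,\cdot)$. Iterating gives
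$$\tau(a)=\operatorname{Tr}(g^{\otimes k}a)\qquad(a\in A_k).\tag{4}$$
Since $\tau$ and $\operatorname{Tr}$ are both faithful traces, $g^{\otimes k}$ is central in $A_k$.

Put $I=\operatorname{Tr}(g^{-1})$. The positive element $x=g^{-1/2}\bar r\bar r^*g^{-1/2}$ has norm $I$ and satisfies $\Phi(x)=1$. By (3), Cauchy–Schwarz and $\operatorname{Tr}g=1$,
$$d(\rho)^2\le I\le n^2.\tag{5}$$

**Lemma 2.** The mates $\hat c_{k,l}$ are unitary. If $X$ and $Y$ are summands of powers of $\rho$, then $XY\cong YX$ and $\bar YX\cong X\bar Y$. The element $\theta=\Phi_0(\sigma_1)\in A_1$ is unitary.

*Proof.* Lemma 1(3) extends to $\mathcal N$. Apply it to $g^{-1}x$ and use (1) to get
$$\Phi_0(\sigma_1\rho(x)\sigma_1^*)=\rho(\Phi_0(x)).$$
The mate of $\sigma_1$ is $\hat\sigma=r^*\bar\rho(\sigma_1)\bar\rho\rho(\bar r)$. With $x=\bar r\bar r^*$, the identity above reads $\hat\sigma\hat\sigma^*=1$. The source and target of $\hat\sigma$ have equal dimension, so $\hat\sigma$ is unitary.

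The mate $\hat c_{k,l}$ is a product of $kl$ copies of $\hat\sigma$ tensored with identities, so it is unitary too. By (1), $c_{k,l}$ and $\hat c_{k,l}$ restrict to the stated isomorphisms on summands.

For a projection $e\in A_1$, we have $\hat\sigma\bar\rho(e)r=\Phi_0(\sigma_1e)\bar r=e\theta\bar r$. Taking norms gives $\operatorname{Tr}(e)=\operatorname{Tr}(e\theta\theta^*)$ for all such $e$. Hence $\theta\theta^*=1$. ∎

Let $\mathrm{Irr}$ be the set of classes of simple summands of words in $\rho,\bar\rho$. Let $\mathrm{Irr}_k$ consist of those occurring in $\rho^k$. Probability measures on $\mathrm{Irr}$ have the associative convolution
$$(\delta_\alpha*\delta_\beta)(\gamma)=\dim\operatorname{Hom}(\gamma,\alpha\beta)\,\frac{d(\gamma)}{d(\alpha)d(\beta)}.$$

For $\lambda\in\mathrm{Irr}_k$, let $z_\lambda\in A_k$ be its minimal central projection and $e_\lambda\le z_\lambda$ a minimal projection. Put $p_k(\lambda)=\tau(z_\lambda)$, $\pi=p_1$ and $\bar\pi(\alpha)=\pi(\bar\alpha)$.

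For $\lambda\in\mathrm{Irr}_k$ and $\lambda'\in\mathrm{Irr}_{k+1}$, equation (4) and centrality give
$$J(\lambda,\lambda'):=\tau(\varphi(z_\lambda)z_{\lambda'})=p_k(\lambda)\,(\pi*\delta_\lambda)(\lambda').\tag{6}$$
Thus $p_k=\pi^{*k}$. Frobenius reciprocity gives, for all $\lambda,\lambda'\in\mathrm{Irr}$,
$$d(\lambda)^2(\pi*\delta_\lambda)(\lambda')=d(\lambda')^2(\bar\pi*\delta_{\lambda'})(\lambda).\tag{7}$$

## 4. A positivity inequality

Write $x^\circ$ for the entrywise complex conjugate of a matrix. Let
$$P_k=\int_{U(A_k)}v\otimes v^\circ\,dv\ \in A_k\otimes A_k^\circ .$$
This is a projection, and $(a\otimes b^\circ)P_k=(ab^*\otimes1)P_k$ for $a,b\in A_k$.

The next lemma replaces the usual recursion for symmetrizers. It does not need $R^2=1$.

**Lemma 3.** With $Q=(\varphi\otimes\varphi)(P_k)$,
$$P_{k+1}\le\frac1{k+1}\,Q\big(1+k\operatorname{Re}(\sigma_1\otimes\sigma_1^\circ)\big)Q.$$

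*Proof.* The case $k=0$ is trivial. Let $T_i=\sigma_i\otimes\sigma_i^\circ$. These unitaries satisfy the braid relations, and $T_iQ=QT_i=Q$ for $2\le i\le k$.

Put $G_0=1$ and $G_j=T_j\cdots T_1$. For $1\le i<j$ we have $T_iG_j=G_jT_{i+1}$. Hence, for $0\le i<j\le k$,
$$QG_i^*G_jQ=QG_jT_2^{-1}\cdots T_{i+1}^{-1}Q=QT_1Q.$$
Let $G=(k+1)^{-1}\sum_{j=0}^kG_j$. The right side of the asserted inequality is then $QG^*GQ$, so it is positive. It acts as the identity on the range of $P_{k+1}$, because $Q$ and $T_1$ do. It therefore dominates $P_{k+1}$. ∎

Let $J'(\lambda,\lambda')=p_{k+1}(\lambda')(\bar\pi*\delta_{\lambda'})(\lambda)$. Both $J$ (extended by zero) and $J'$ are probability measures on $\mathrm{Irr}\times\mathrm{Irr}_{k+1}$. They describe two ways of stepping back from $\lambda'$: removing a strand, and multiplying by $\bar\rho$.

**Proposition 4.** We have
$$K_k:=\sum_{\lambda\in\mathrm{Irr}_k}d(\lambda)^2\le\binom{k+n^2-1}{n^2-1},\qquad \|J-J'\|_{\rm TV}\le\frac n{2\sqrt{k+1}}.$$

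*Proof.* Let $\Phi'=\Phi_0(g^{-1}\cdot)$. It is completely positive, has the same bimodule property as $\Phi$, and satisfies $\Phi'(1)=I$. Define $\Psi(x^\circ)=\Phi'(x)^\circ$ on the algebras $A_k^\circ$.

By (1), $\Phi(\sigma_1)=\theta g$ and $\Phi'(\sigma_1)=\theta g^{-1}$. Since $(\theta g)(\theta g^{-1})^*=1$, applying $\Phi\otimes\Psi$ to Lemma 3 gives
$$(\Phi\otimes\Psi)(P_{k+1})\le\frac{I+k}{k+1}P_k.\tag{8}$$

If the block $z_\lambda A_k$ has size $m_\lambda$ and matrix units $e^\lambda_{ij}$, then $P_k=\sum_\lambda m_\lambda^{-1}\sum_{i,j}e^\lambda_{ij}\otimes(e^\lambda_{ij})^\circ$. Also, by (4),
$$\Phi'^k(e_\lambda)=\operatorname{Tr}\big((g^{\otimes k})^{-1}e_\lambda\big)=d(\lambda)^2/\tau(e_\lambda).$$
Hence
$$\zeta_k:=(\mathrm{id}\otimes\Psi^k)(P_k)=\sum_{\lambda\in\mathrm{Irr}_k}\frac{d(\lambda)^2}{p_k(\lambda)}z_\lambda .$$
Applying $\mathrm{id}\otimes\Psi^k$ to (8) and using (5) gives
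$$\Phi(\zeta_{k+1})\le\frac{n^2+k}{k+1}\,\zeta_k.$$
As $K_k=\tau(\zeta_k)$, the first claim follows by induction.

By (6) and (7), on the support of $J$ the ratio $J/J'$ is the value of $\zeta_{k+1}$ at $\lambda'$ divided by the value of $\zeta_k$ at $\lambda$. Cauchy–Schwarz now gives
$$4\|J-J'\|_{\rm TV}^2\le\sum\frac{J^2}{J'}-1=\tau\big(\zeta_k^{-1}\Phi(\zeta_{k+1})\big)-1\le\frac{n^2-1}{k+1}.\qquad∎$$

## 5. Typical summands are close

Put $W=\bar\rho\rho$. It is self-dual and contains $\mathbf 1$, and $W^s\cong\bar\rho^s\rho^s$ by Lemma 2. For simple $\nu$ define the *length*
$$|\nu|=\min\{s\ge0:\nu\prec W^s\}.$$
Length is invariant under duals and subadditive under products. All lengths used below are finite.

For simple $\lambda,\mu$, let $D(\lambda,\mu)$ be the mean length under $\delta_{\bar\mu}*\delta_\lambda$. Let $\Delta(\lambda,\mu)$ be the maximal length of a simple summand of $\bar\mu\lambda$.

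**Lemma 5.**

1. If $(\delta_{\bar\mu}*\delta_\lambda)(|\nu|>s)<1/3$, then $\Delta(\lambda,\mu)\le3s$. In particular, $\Delta\le9D$.
2. If $\lambda''$ is simple and $\lambda''\prec\lambda W$, then $D(\lambda'',\mu)\le D(\lambda,\mu)+1$.

*Proof.* (1) This is a Steinhaus-type argument. Let $\epsilon<1/3$ be the stated probability, and consider the isometry
$$\iota=\frac{1_{\bar\mu}\times\bar r_\lambda\times\bar r_\mu\times1_\lambda}{\sqrt{d(\lambda)d(\mu)}}:\ \bar\mu\lambda\to(\bar\mu\lambda)(\bar\lambda\mu)(\bar\mu\lambda).$$
Let $f_i$ project onto the summands of length greater than $s$ in the $i$th bracket. Each $f_i$ has normalized categorical trace $\epsilon$. Each $\iota^*f_i\iota$ is a normalized partial or full trace of $f_i$. It is a scalar because $\lambda$ and $\mu$ are simple, and so it equals $\epsilon$.

The $f_i$ commute, so
$$\iota^*(1-f_1)(1-f_2)(1-f_3)\iota\ge1-3\epsilon>0.$$
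Thus $\bar\mu\lambda$ embeds in a product of three objects whose simple summands have length at most $s$. This gives $\Delta\le3s$. Markov's inequality with $s=\lfloor3D\rfloor$ gives $\Delta\le9D$.

(2) Choose an isometry $v:\lambda''\to\lambda W$. Let $f\in\operatorname{End}(\bar\mu\lambda)$ project onto lengths at most $s$, and let $f''\in\operatorname{End}(\bar\mu\lambda'')$ project onto lengths at most $s+1$.

The positive contraction $(1\times v^*)(f\times1_W)(1\times v)$ factors through summands of length at most $s+1$, so it is at most $f''$. The partial trace of $f$ over $\bar\mu$ is a scalar, so this contraction has the same normalized trace as $f$. Hence
$$(\delta_{\bar\mu}*\delta_{\lambda''})(|\nu|\le s+1)\ge(\delta_{\bar\mu}*\delta_\lambda)(|\nu|\le s)$$
for every $s$, which proves the claim. ∎

**Proposition 6.** Let $k\ge1$, and let $\lambda,\mu$ be independent with law $p_k$. Then, for integers $j\ge0$,
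$$\mathbb E\Delta\le9n\sqrt k,\qquad \mathbb P(\Delta>3j)\le6K_k^2\,e^{-j^2/2k}.$$

*Proof.* We compare a forward and a backward step, in the spirit of [EK]. Let $\ell_k=\mathbb ED(\lambda,\mu)$. This is the mean length under $\bar\pi^{*k}*\pi^{*k}$. By associativity, $\ell_{k+1}=\mathbb ED(\lambda'',\mu)$, where $\mu\sim p_k$ and $\lambda''\sim\bar\pi*p_{k+1}$ are independent.

The measures $J$ and $J'$ have the same second marginal. So, independently of $\mu$, we may couple $(\lambda,\lambda')\sim J$ and $(\lambda'',\lambda')\sim J'$ with $\mathbb P(\lambda\neq\lambda'')=\|J-J'\|_{\rm TV}$. In this coupling
$$\lambda''\prec\bar\rho\lambda'\prec\bar\rho\rho\lambda\cong\lambda W.$$
Lemma 5(2) and Proposition 4 give $\ell_{k+1}-\ell_k\le n/(2\sqrt{k+1})$. Since $\ell_0=0$, we obtain $\ell_k\le n\sqrt k$. Lemma 5(1) now gives the first claim.

For the second we use the Carne–Varopoulos inequality [C]. If a Markov kernel $P$ is reversible for a measure $\omega$, then
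$$P^k(x,y)\le2\sqrt{\omega(y)/\omega(x)}\;e^{-\operatorname{dist}(x,y)^2/2k},$$
where dist is the distance in the transition graph.

By (7), the kernel $\nu\mapsto\bar\pi*\pi*\delta_\nu$ is reversible for $d^2$, and $\operatorname{dist}(\mathbf1,\nu)=|\nu|$. By Lemma 2, $\pi$ and $\bar\pi$ commute. Therefore
$$(\bar\pi^{*k}*\pi^{*k})(\nu)\le2d(\nu)e^{-|\nu|^2/2k}.$$
The sum of $d(\nu)$ over the support is at most $(\sum_{\lambda\in\mathrm{Irr}_k}d(\lambda))^2\le K_k^2$. So $\mathbb P(|\nu|>j)\le2K_k^2e^{-j^2/2k}$. By Lemma 5(1), the conditional probability of $|\nu|>j$ given $(\lambda,\mu)$ is at least $1/3$ whenever $\Delta>3j$. The claim follows. ∎

For $0\le s\le k$, call $\lambda\in\mathrm{Irr}_k$ *$s$-deep* if every simple summand of $\bar\rho^s\lambda$ belongs to $\mathrm{Irr}_{k-s}$.

**Lemma 7.** Let $m=\lfloor k/n^6\rfloor$. With probability at least $1-e^{-m/8}$, a sample $\lambda\sim p_k$ is $s$-deep for all $s\le m/4$.

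*Proof.* Put $k_0=n^6$. If $\gamma\prec\bar\alpha\lambda'$ with $\alpha\in\mathrm{Irr}_1$ and $\gamma,\lambda'$ simple, then $\lambda'\prec\alpha\gamma$. Hence
$$(\bar\pi*\delta_{\lambda'})(\gamma)\ge\frac{\pi(\alpha)}{d(\alpha)^2}\ge\frac1{\operatorname{Tr}(g^{-1}e_\alpha)}\ge n^{-2}.$$

Apply Proposition 4 to the step from $k_0-1$ to $k_0$. Under $J'$, the first coordinate lies outside $\mathrm{Irr}_{k_0-1}$ with probability at most $1/(2n^2)$. By the preceding bound, a sample from $p_{k_0}$ is therefore $1$-deep with probability at least $1/2$.

Now take independent $\lambda_1,\dots,\lambda_m\sim p_{k_0}$ and $\lambda_0\sim p_{k-mk_0}$, and sample $\lambda$ from $\delta_{\lambda_0}*\cdots*\delta_{\lambda_m}$. Then $\lambda\sim p_k$. By Hoeffding's inequality, at least $m/4$ of $\lambda_1,\dots,\lambda_m$ are $1$-deep, except with probability at most $e^{-m/8}$.

In that event, let $s\le m/4$. In $\bar\rho^s\lambda_0\cdots\lambda_m$, use Lemma 2 to move the $s$ copies of $\bar\rho$ next to distinct $1$-deep factors. Every simple summand of the result occurs in $\rho^{k-s}$. ∎

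## 6. Shortening a block crossing

**Proposition 8.** Let $\lambda,\mu\in\mathrm{Irr}_k$. Suppose that $\Delta(\lambda,\mu)\le s$ and that $\lambda$ is $s$-deep. Then there are at most $n^{2s}$ pairs $b_j,b_j'\in A_k$ such that
$$c_{k,k}(e_\lambda\otimes e_\mu)\in M_k\otimes\mathcal S,\qquad \mathcal S=\sum_j b_j'\,(M_s\otimes1_{k-s})\,b_j .$$
In particular, $\dim\mathcal S\le n^{4s}$.

*Proof.* Put $X=\rho^s$ and $Y=\rho^{k-s}$. We first show that $\operatorname{Hom}(\lambda\mu,\mu\lambda)$ is spanned by the morphisms
$$(a'\times b')(1_Y\times c_{s,s}\times1_Y)(a\times b),\tag{9}$$
where $a:\lambda\to YX$, $a':YX\to\mu$, $b:\mu\to XY$ and $b':XY\to\lambda$.

Use Frobenius reciprocity to write
$$a'=(1_\mu\times r_X^*)(a^\flat\times1_X),\qquad b=(1_X\times b^\flat)(\bar r_X\times1_\mu),$$
with $a^\flat:Y\to\mu\bar X$ and $b^\flat:\bar X\mu\to Y$. By the interchange law, (9) equals
$$(1_\mu\times h)(1_\mu\times\hat c_{s,s}\times1_\mu)(f\times1_\mu),\tag{10}$$
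where
$$f=(a^\flat\times1_X)a:\lambda\to\mu\bar XX,\qquad h=b'(1_X\times b^\flat):X\bar X\mu\to\lambda.$$

Under Frobenius reciprocity, these $f$ correspond to all composites $\lambda\bar X\to Y\to\mu\bar X$. These $h$ correspond to all composites $\bar X\mu\to Y\to\bar X\lambda$. Since $\lambda$ is $s$-deep, the identity of $\lambda\bar X\cong\bar X\lambda$ is a sum of morphisms factoring through $Y$. So the $f$ and the $h$ span their entire Hom spaces.

The mate of (10) is the composite
$$\bar\mu\lambda\longrightarrow\bar XX\xrightarrow{\ \hat c_{s,s}\ }X\bar X\longrightarrow\lambda\bar\mu,$$
whose outer arrows are the Frobenius transforms of $f$ and $h$. The middle arrow is invertible by Lemma 2. Every simple summand of $\bar\mu\lambda$ occurs in $\bar XX$, since $\Delta\le s$. So these composites span $\operatorname{Hom}(\bar\mu\lambda,\lambda\bar\mu)$, which proves the spanning claim.

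Expression (10) depends on $(b,b')$ only through $h$, and is linear in $h$. It therefore suffices to use pairs $(b,b')$ whose $h$ form a basis of $\operatorname{Hom}(X\bar X\mu,\lambda)$. The dimension of this space is at most $d(X)^2d(\mu)/d(\lambda)$. By Frobenius reciprocity it is also at most $d(X)^2d(\lambda)/d(\mu)$. Hence it is at most $d(X)^2\le n^{2s}$, by (5).

Finally, identify $\lambda,\mu$ with the summands of $\rho^k$ given by $e_\lambda,e_\mu$. Then $a,a',b,b'$ become elements of $A_k$. By (1), $c_{k,k}(e_\lambda\otimes e_\mu)$ becomes an element of $\operatorname{Hom}(\lambda\mu,\mu\lambda)$. The middle factor of (9) is a matrix in $M_k\otimes(M_s\otimes1_{k-s})$, so the result follows. ∎

## 7. Proofs of the main results

### Reduction to a block crossing

The following is a version of the rectangle reduction of [P1], valid for any cut.

**Lemma 9.** After possibly reflecting the chain and the gate, there are integers $0\le k\le l$ with $k\le t$, and $O_1\in M_w$, such that
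$$\chi_\varepsilon(O(t))\le n^{2w}\chi_\varepsilon(Z)\quad(0\le\varepsilon<1),\qquad Z=c_{k,w+l}(1_k\otimes O_1\otimes1_l)c_{k,w+l}^* .$$
Here $Z$ is cut just before its last $k$ sites.

*Proof.* In layer $j$, keep only the gates whose two sites lie within distance $j$ of the support of $O$. The other gates cancel in $O(t)$. What remains is a positive braid on $w+2t$ strands. Each strand is idle at first and then moves in one direction, so no pair crosses twice. By Matsumoto's theorem, a positive braid with this property is determined by its permutation.

Label each strand $\mathsf L$ or $\mathsf R$ according to the side of the cut on which it ends. We may then perform the braid in three stages.

1. Sort $\mathsf L$ before $\mathsf R$, without crossing equal labels, separately to the left of the support, inside it, and to its right.
2. Cross the remaining pairs in which $\mathsf R$ precedes $\mathsf L$.
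3. Permute strands with equal labels.

Stage 1 replaces $O$ by an operator $O_1$ on the same sites. Stage 3 does not change Schmidt coefficients. Apart from idle strands at the two ends, the labels before stage 2 read
$$\mathsf R^k(\mathsf L^a\mathsf R^b)\mathsf L^l,$$
where the bracket is the support and $k+l\le2t$. After a reflection we may assume $k\le l$.

Follow stage 2 by crossing $\mathsf R^k$ over $\mathsf R^b$, which takes place to the right of the cut. By Matsumoto's theorem again, the resulting braid is $(1_a\otimes c_{b,l}\otimes1_k)c_{k,w+l}$. Move the cut $b\le w$ sites to the right. This changes the Schmidt rank of any operator by a factor of at most $n^{2w}$. Now $c_{b,l}$ lies to the left of the cut and can be dropped. ∎

By (1), $Z$ commutes with $1_{w+l}\otimes A_k$. Thus
$$Z\in M_{w+l}\otimes(A_k'\cap M_k).\tag{11}$$

### Proof of Theorem B

Reflection preserves dual unitarity. By (11), $\chi_0(Z)\le\dim(A_k'\cap M_k)$, and this dimension is the ordinary matrix trace of $P_k$.

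Put $\kappa=n\Phi(\sigma_1)\in A_1$. For a projection $e\in A_1$, (1) gives $n\Phi(\sigma_1e)=e\kappa$. Dual unitarity then gives $\|e\kappa\|_2=\|e\|_2$ for all such $e$. So $\kappa$ is unitary.

Applying $n\Phi\otimes n\Phi$ to Lemma 3 yields
$$(n\Phi\otimes n\Phi)(P_{k+1})\le\frac{n^2+k}{k+1}P_k.$$
Taking matrix traces and iterating gives $\dim(A_k'\cap M_k)\le\binom{k+n^2-1}{n^2-1}$. Lemma 9 completes the proof. ∎

### Proof of Theorem A

If $k=0$, then $Z$ has rank one and we are done. Assume $k\ge1$ and normalize $\|O_1\|_2=1$. Write $Z=\sum_{\lambda,\mu\in\mathrm{Irr}_k}Z_{\lambda\mu}$, where
$$Z_{\lambda\mu}=\operatorname{Ad}c_{k,w+l}\,(z_\lambda\otimes O_1\otimes z_\mu\otimes1_{l-k}).$$
These terms are orthogonal, and $\|Z_{\lambda\mu}\|_2^2=p_k(\lambda)p_k(\mu)$.

Note that $\Delta(\lambda,\mu)\le k$. Define $s=s(\lambda,\mu)$ to be $\Delta(\lambda,\mu)$ if $\lambda$ is $\Delta(\lambda,\mu)$-deep, and $k$ otherwise.

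**Step 1: $Z_{\lambda\mu}$ has Schmidt rank at most $n^{8s}$.**

This is trivial if $s=k$. Otherwise let $\mathcal S$ be given by Proposition 8.

As in (11), the right tensor factor of $Z_{\lambda\mu}$ lies in $(A_k'\cap M_k)z_\lambda$. Multiplication by $e_\lambda$ is injective on that algebra. So $Z_{\lambda\mu}$ has the same rank as
$$Z_{\lambda\mu}(1\otimes e_\lambda)=\operatorname{Ad}c_{k,w+l}\,(e_\lambda\otimes O_1\otimes z_\mu\otimes1_{l-k}).$$
We carry the $k$ strands across $w$, then $k$, then $l-k$ strands.

The first crossing produces $F\otimes z_\mu\otimes1$, where $F\in M_w\otimes e_\lambda M_ke_\lambda$.

For the second crossing, write $z_\mu=\sum_iv_iv_i^*$ with $v_i\in A_ke_\mu$. By (1) and Proposition 8,
$$y_i:=c_{k,k}(e_\lambda\otimes v_i)=(v_i\otimes1)c_{k,k}(e_\lambda\otimes e_\mu)\in M_k\otimes\mathcal S.$$
This crossing therefore produces
$$\sum_i(1_w\otimes y_i)(F\otimes1_k)(1_w\otimes y_i)^*\in M_{w+k}\otimes\operatorname{span}(\mathcal S\mathcal S^*).$$

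The third crossing applies to the last factor the $*$-homomorphism
$$\Lambda(x)=c_{k,l-k}(x\otimes1)c_{k,l-k}^*.$$
For $b\in A_k$, (1) gives $\Lambda(b)=1\otimes b$. The factorization $c_{k,l-k}=(c_{s,l-k}\otimes1_{k-s})(1_s\otimes c_{k-s,l-k})$ gives
$$\Lambda(M_s\otimes1_{k-s})\subset M_{l-k}\otimes M_s\otimes1_{k-s}.$$
Hence $\Lambda(\mathcal S)\subset M_{l-k}\otimes\mathcal S$. So the final operator lies in $M_{w+l}\otimes\operatorname{span}(\mathcal S\mathcal S^*)$, and its rank is at most $(\dim\mathcal S)^2\le n^{8s}$.

**Step 2: the size of $s$.**

Take $\lambda,\mu$ independent with law $p_k$, and let $m=\lfloor k/n^6\rfloor$. By Lemma 7 and Propositions 4 and 6,
$$\mathbb P(s\ne\Delta)\le e^{-m/8}+\mathbb P(\Delta>m/4)\le Ce^{-ck}.$$
Since $s\le k$, Proposition 6 gives
$$\mathbb Es\le C\sqrt k,\qquad \mathbb P(s>j)\le CK_k^2e^{-cj^2/k}\quad(j\ge0).\tag{12}$$

**Step 3: the Schmidt tail.**

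There are at most $K_k^2$ pairs $(\lambda,\mu)$. Keeping the terms with $s\le j$ approximates $Z$ with squared error $\mathbb P(s>j)$ and rank at most $K_k^2n^{8j}$. Put $B=n^{2w}K_k^2$. By Lemma 9, the Schmidt probabilities of $O(t)$ satisfy
$$\sum_{i>Bn^{8j}}q_i\le\mathbb P(s>j)\qquad(j=0,1,2,\dots).\tag{13}$$
Proposition 4 gives $\log B\le C(w+\log(t+1))$.

By (12), the right side of (13) is at most $\varepsilon$ once $j\ge C\sqrt t/\varepsilon$, and also once $j\ge C\sqrt{t\log(2t/\varepsilon)}$. This proves the bound on $\chi_\varepsilon$.

Finally, $\log i\le\log B+8\log n\cdot\#\{j\ge0:i>Bn^{8j}\}$. So (13) gives
$$\sum_iq_i\log i\le\log B+8(\log n)\,\mathbb Es\le C(w+\sqrt t).$$
Gibbs' inequality, applied against the distribution $6/(\pi^2i^2)$, gives
$$S\le2\sum_iq_i\log i+\log(\pi^2/6),$$
where $\pi$ is here the usual constant. This proves the entropy bound. ∎

### Proof of Corollary C

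On the local space $V\otimes\mathbb C^\Theta$, let $\mathbf R$ exchange the labels $u,v$ and apply $\check R(u-v)$ to the two copies of $V$. This gate is unitary. Its braid relation is the spectral-parameter Yang–Baxter equation for $\check R$, which holds because $\check r$ is an involutive braid solution [DS, §3.1].

Under $\mathbf R$, the operator $O\otimes1$ evolves into $\sum_{\mathbf u}O_{\mathbf u}(t)\otimes|\mathbf u\rangle\langle\mathbf u|$. Here $\mathbf u$ lists the final labels in the light cone, and all the $O_{\mathbf u}(t)$ have the same norm.

The left reduced state of this vectorized operator is block diagonal in the left labels. Each block is proportional to the average, over the right labels, of the reduced states of the $O_{\mathbf u}(t)$. By concavity its entropy is at least $\mathbb E\,S(O_{\mathbf u}(t))$. Now apply Theorem A in local dimension $n|\Theta|$. ∎
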